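\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Kappa}{\mathcal{K}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[The Gauss-Bonnet Formula for Harmonic Surfaces]
{A Short Proof of the Gauss-Bonnet Formula for Harmonic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Connor, Li and Weber proved that a meromorphic end of a harmonic immersion in $\R^d$
contributes $-2\pi(n-1)$ to the Gauss-Bonnet formula, where $n$ is the highest pole order of
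the coordinate 1-forms. We give a one-page proof that treats all ends at once. On a circle of
radius $r$ about the puncture, the geodesic curvature integrand equals $1-n$, up to the
derivative of a single-valued angle and a uniform error of order $r$. The angle accounts for
all singularities of the integrand and disappears upon integration.
\end{abstract}

\maketitle

\section{Introduction}

A minimal surface in $\R^d$ has a parametrization that is both harmonic and conformal. Since
the work of Klotz \cite{kl}, it has been asked which parts of the theory survive when
conformality is given up; see for instance Jensen and Rigoli \cite{jr}. One candidate is the
formula of Chern-Osserman, Gackstatter and Jorge-Meeks \cite{co,gac,jm}, which computes the
total curvature from the topology and the pole orders of the Weierstrass data. Alarc\'on and
L\'opez \cite{al} extended it to complete harmonic immersions in $\R^3$ with square integrable
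second fundamental form. These still have a limit tangent plane at each end.

In \cite{clw1}, Connor, Li and Weber showed that the formula holds for every harmonic immersion
with meromorphic data, with or without limit tangent planes. Their proof, the only one we know
of, separates three cases according to the top pole orders. It brings one of the 1-forms into
a normal form, blows up the geodesic curvature at its singularities, and justifies the passage
to the limit by power series estimates. The purpose of this note is to replace these steps by a
single differentiation.

Other Gauss-Bonnet theorems for open surfaces describe the ends in metric terms. Shiohama
\cite{sh} uses the lengths of large geodesic circles of a complete surface. Pinheiro, Sampaio
and da Silva \cite{pss} use area densities of closed sets definable in an o-minimal structure.
In both settings, the relation to pole orders would require a further argument. Moreover, the
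ends considered here need not be proper or embedded, see \cite{clw2}.

To state the result, we fix some notation. Let $\D$ be the unit disk and $\D^*=\D-\{0\}$.
Take meromorphic 1-forms $\omega_1,\ldots,\omega_d$ on $\D$ with real residues and without
poles in $\D^*$, and suppose that
\begin{equation}\label{eqn:param}
f(z)=\re\int^z(\omega_1,\ldots,\omega_d)
\end{equation}
is an immersion of $\D^*$ into $\R^d$. We call $f$ an \emph{end}. Let $n_k$ be the pole order
of $\omega_k$ at $0$, where a zero of order $m$ counts as a pole of order $-m$, and the zero
form has order $-\infty$. With $n=\max(n_k)$, we can write
\begin{equation}\label{eqn:Phi}
(\omega_1,\ldots,\omega_d)=z^{-n}\,\Phi(z)\,dz\ ,\qquad
\Phi:\D\to\C^d\ \text{holomorphic},\qquad \Phi(0)\ne0\ .
\end{equation}

The Gauss curvature $K$, the geodesic curvature $\kappa_g$, and the elements $dA$ and $ds$ all
refer to the metric induced by $f$. Circles about the puncture are traversed counterclockwise.
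Following \cite{clw1}, we measure the curvature of an end as follows.

\begin{definition}
The \emph{Gauss curvature of the end} $f$ is
\[
\Kappa_0=\lim_{r\to0}\int_{r<|z|<\rho}K\,dA+\int_{|z|=\rho}\kappa_g\,ds\ ,
\]
where $0<\rho<1$.
\end{definition}

An annulus has Euler characteristic $0$. The classical Gauss-Bonnet theorem therefore shows
that $\rho$ plays no role, and that
\begin{equation}\label{eqn:limit}
\Kappa_0=\lim_{r\to0}\int_{|z|=r}\kappa_g\,ds\ .
\end{equation}

We will prove the main theorem of \cite{clw1} (Theorem 1.6 of the arXiv version) together with
a rate of convergence:

\begin{theorem}\label{thm:kappa}
Every end \eqref{eqn:param} satisfies
\[
\int_{|z|=r}\kappa_g\,ds=-2\pi(n-1)+O(r)\qquad\text{as } r\to0\ .
\]
In particular, $\Kappa_0=-2\pi(\max(n_k)-1)$.
\end{theorem}

Summing over the ends gives the global formula:

\begin{theorem}\label{thm:global}
Let $X'=X-\{p_1,\ldots,p_\ell\}$, where $X$ is a compact Riemann surface. Let $f:X'\to\R^d$ be
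an immersion of the form \eqref{eqn:param}, with 1-forms that are meromorphic on $X$ and
holomorphic on $X'$, and let $n(p_j)$ be their highest pole order at $p_j$. Then $K$ is
integrable, and
\[
\int_{X'}K\,dA=2\pi\chi(X')-2\pi\sum_{j=1}^\ell\big(n(p_j)-1\big)\ .
\]
\end{theorem}

The obstacle to computing the limit \eqref{eqn:limit} is visible in a simple example from
\cite{clw1}. In polar coordinates $z=re^{it}$, write $\kappa_g\,ds=\eta_r(t)\,dt$ along the
circle $|z|=r$.

\begin{example}
The forms $(1,1/z,i/z^2)\,dz$ define the end $f=(r\cos t,\log r,-r^{-1}\sin t)$. At $t=\pi/2$
we have $f_t=(-r,0,0)$, $f_{tt}=(0,0,1/r)$ and $rf_r=(0,1,1/r)$, so that
\[
\eta_r(\pi/2)=-\frac{1}{r^2\sqrt{1+r^2}}\ .
\]
Thus $\eta_r$ is unbounded as $r\to0$. The cause is that $f_t$ can be much shorter than
$rf_r$.
\end{example}

Our remedy is to avoid dividing by $|f_t|$. We divide instead by the complex-linear part of
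$df$, regarded as a map into the tangent plane. Because this map preserves orientation, its
complex-linear part is comparable in size to all of $df$, however far $f$ is from being
conformal. The substitution changes $\eta_r$ only by the derivative of an angle.

The ingredients are classical. The complex-linear part of the differential is a standard tool
for harmonic maps between surfaces, see Eells and Wood \cite{ew} and Schoen and Yau \cite{sy}.
Complex moving frames are familiar from Chern's treatment of minimal surfaces \cite{ch}, and
Lemma \ref{lemma:frame} below is a variant of Liouville's formula for the geodesic curvature.
What we add is the observation that together they evaluate \eqref{eqn:limit} directly. No
result from the papers above enters the proofs.

The note has three further sections.

In section \ref{sec:frame}, we compute $\eta_r$ in a moving frame, for an arbitrary immersion.

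In section \ref{sec:proof}, we insert the data \eqref{eqn:Phi} and obtain both theorems.

In section \ref{sec:peaks}, which is not needed for the theorems, we read off from the same
formula where the curvature concentrates.

\section{Geodesic Curvature in a Moving Frame}\label{sec:frame}

In this section, $f:\D^*\to\R^d$ can be any smooth immersion. We extend the dot product complex
bilinearly to $\C^d$ and denote the Hermitian norm by $|\cdot|$, so that
$|u\cdot v|\le|u|\,|v|$.

Let $T=f_t/|f_t|$, and let $N$ be the unit vector tangent to the surface with $N\cdot T=0$ and
$N\cdot f_r>0$. Then $(N,T)$ is a smooth, positively oriented orthonormal frame on all of
$\D^*$. The rotation by $90^\circ$ takes $T$ to $-N$, and hence
\begin{equation}\label{eqn:eta}
\eta_r=-T_t\cdot N=N_t\cdot T\ .
\end{equation}
We combine the derivatives of $f$, and likewise the frame, into complex vectors, and take
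their product:
\[
\psi=rf_r-if_t\ ,\qquad E=N+iT\ ,\qquad w=\psi\cdot E\ .
\]

\begin{lemma}\label{lemma:frame}
We have $\re w>0$ and $|w|\ge|\psi|$. In particular, $\theta=\arg w\in(-\pi/2,\pi/2)$ is a
smooth single-valued function on $\D^*$. It satisfies
\begin{equation}\label{eqn:frame}
\eta_r=\im\frac{\psi_t\cdot E}{w}-\theta_t\ .
\end{equation}
\end{lemma}

\begin{proof}
Write $rf_r=aN+bT$ and $f_t=cT$, where $a>0$ and $c>0$. Then $\psi=aN+(b-ic)T$, so
\[
w=a+c+ib\qquad\text{and}\qquad |w|^2=(a+c)^2+b^2\ge a^2+b^2+c^2=|\psi|^2\ .
\]
This proves the two inequalities. By \eqref{eqn:eta}, the tangential part of $E_t$ is
$\eta_rT-i\eta_rN=-i\eta_rE$. As $\psi$ is a linear combination of $N$ and $T$, the normal part
of $E_t$ does not contribute to $\psi\cdot E_t$. Therefore
\[
w_t=\psi_t\cdot E-i\eta_r\,w\ .
\]
Divide by $w$ and take imaginary parts, using $\im(w_t/w)=\theta_t$.
\end{proof}

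\section{The Curvature of an End}\label{sec:proof}

We now apply the lemma to an end \eqref{eqn:param}, for which $\psi$ is holomorphic.

\begin{proof}[Proof of Theorem \ref{thm:kappa}]
By \eqref{eqn:Phi}, we have $df=\re\big(z^{1-n}\Phi\,(dr/r+i\,dt)\big)$, which says that
$\psi=z^{1-n}\Phi$. On holomorphic functions, $\partial/\partial t=iz\,d/dz$. Thus
\[
\psi_t=i(1-n)\,\psi+iz^{2-n}\,\Phi'\ ,
\]
and \eqref{eqn:frame} becomes
\begin{equation}\label{eqn:main}
\eta_r=(1-n)-\theta_t+\varepsilon\ ,\qquad
\varepsilon=\re\frac{z^{2-n}\,\Phi'\cdot E}{w}\ .
\end{equation}
Since $|E|=\sqrt2$, $|w|\ge|\psi|=r^{1-n}|\Phi|$ and $\Phi(0)\ne0$, we obtain
\[
|\varepsilon|\le\sqrt2\,r\,\frac{|\Phi'|}{|\Phi|}=O(r)
\]
uniformly in $t$. Because $\theta$ is single-valued, $\theta_t$ has integral zero over each
circle. Integrating \eqref{eqn:main} therefore gives
\[
\int_0^{2\pi}\eta_r(t)\,dt=2\pi(1-n)+O(r)\ .\qedhere
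\]
\end{proof}

The step from the ends to the whole surface is the usual one, as in \cite{clw1}.

\begin{proof}[Proof of Theorem \ref{thm:global}]
In a holomorphic coordinate $x+iy$ we have $f_{yy}=-f_{xx}$. Denoting normal parts by $\perp$,
the Gauss equation reads
\[
K\,\big(|f_x|^2|f_y|^2-(f_x\cdot f_y)^2\big)=-|f_{xx}^\perp|^2-|f_{xy}^\perp|^2\ ,
\]
so that $K\le0$. Choose disjoint coordinate disks $|z_j|<1$ centered at the points $p_j$, and
let $X_r$ be $X$ with the disks $|z_j|<r$ removed. As boundary curves of $X_r$, the circles
$|z_j|=r$ run clockwise, so the classical Gauss-Bonnet theorem gives
\[
\int_{X_r}K\,dA=2\pi\chi(X')+\sum_{j=1}^\ell\int_{|z_j|=r}\kappa_g\,ds\ .
\]
Let $r\to0$, using monotone convergence on the left and Theorem \ref{thm:kappa} on the right.
\end{proof}

\section{The Singularities of the Integrand}\label{sec:peaks}

In this last section, we recover the finer information that the blow-up in \cite[section 6]{clw1}
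provides: each singularity of $\eta_r$ contributes $-\pi$. In terms of \eqref{eqn:main}, this
happens because $\theta$ tends to a sawtooth function with jumps of height $\pi$.

Suppose that $n\ge2$ and that $\Phi(0)$ is a complex multiple of a real vector, as is the case
when only one form has a pole of order $n$. Replacing $z$ by $e^{i\alpha}z$ multiplies
$\Phi(0)$ by $e^{i(1-n)\alpha}$, so we may assume that $\Phi(0)=v\in\R^d$. Put $m=n-1$.

\begin{proposition}
Let $t_1<t_2$, where neither is an integer multiple of $\pi/m$, and suppose that exactly $q$
such multiples lie between them. Then
\[
\lim_{r\to0}\int_{t_1}^{t_2}\eta_r(t)\,dt=-\pi q\ .
\]
\end{proposition}

\begin{proof}
Fix $t$ with $k\pi<mt<(k+1)\pi$ for an integer $k$, and let $r\to0$. Then
$r^m\psi\to e^{-imt}v$, and so $r^mf_t\to\sin(mt)\,v$. Hence $T\to(-1)^kv/|v|$, which in turn
forces $v\cdot N\to0$. It follows that
\[
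r^mw\to(-1)^k\,i\,e^{-imt}\,|v|\qquad\text{and}\qquad\theta\to\frac\pi2+k\pi-mt\ .
\]
Applying this at $t_1$ and $t_2$ gives $\theta(r,t_2)-\theta(r,t_1)\to\pi q-m(t_2-t_1)$. The
claim follows by integrating \eqref{eqn:main} from $t_1$ to $t_2$.
\end{proof}

\end{document}
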